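\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[a4paper,vmargin={3cm,3cm},hmargin={2.2cm,2.2cm}]{geometry}
\usepackage[colorlinks=true]{hyperref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\CM}{\mathrm{CM}_n}
\newcommand{\OP}{O_{\P}}
\newcommand{\oP}{o_{\P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nb}{\bar n}
\newcommand{\pb}{\bar p}
\newcommand{\qb}{\bar q}
\newcommand{\cvd}{\xrightarrow{(d)}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
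\newtheorem{lemma}{Lemma}

\title{\textsc{The near-critical Karp--Sipser core of random graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Karp--Sipser core of a graph is what remains after repeatedly deleting a leaf with its neighbour and discarding isolated vertices. Budzinski and Contat found the limit law of its size, of order $n^{3/5}$, in the critical Erd\H{o}s--R\'enyi graph $\mathrm G[n,\e/n]$. We find the limit law in $\mathrm G[n,\e(1+\eps)/n]$ over the whole range $\eps\to0$. The transition has two distinct windows. Vertices of degree $3$ enter the core when $-\eps$ is of order $n^{-1/3}$. The core then grows like $1/(n\eps^4)$, with a random prefactor, up to the main window $|\eps|=O(n^{-2/5})$, beyond which its size is asymptotically Gaussian. The same picture holds for random graphs with given degrees near a generic continuous transition. At non-generic ones, which exist with bounded degrees, the exponent $3/5$ is replaced by $7/9$, $11/13$, and so on.
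\end{abstract}

\section{Introduction}

\paragraph{The Karp--Sipser core.}
Take a finite graph and, as long as it has a leaf, delete a leaf and its neighbour. Once the isolated vertices are discarded, we are left with an induced subgraph of minimal degree at least $2$, the \emph{Karp--Sipser core}. It does not depend on the order of the deletions \cite[Appendix]{BG}. Each deletion lowers the matching number and the independence number by one, and the rank of the adjacency matrix by two. Computing any of these quantities therefore reduces to computing it on the core.

We write $D_j$ for the number of vertices of degree $j$ in the core, $V=\sum_j D_j$ for its size and $S=\sum_j(j-2)D_j$ for its \emph{surplus}. The core has $V+S/2$ edges, and it is a union of cycles if and only if $S=0$.

\paragraph{The Karp--Sipser core of random graphs.}
Let $\mathrm G[n,p]$ be the binomial random graph and $\mathrm G(n,m)$ the uniform graph with $n$ vertices and $m$ edges. The core of $\mathrm G[n,\lambda/n]$ has a phase transition at $\lambda=\e$ \cite{KS,AFP,BG}. For fixed $\lambda<\e$, it consists of a tight number of short cycles. For fixed $\lambda>\e$, its size is asymptotic to $v_\lambda n$, where
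\[
v_\lambda=\frac{(w_+-w_-)(1-w_-)}{\lambda}\qquad\text{and $w_-<w_+$ solve}\qquad w_-\e^{w_+}=w_+\e^{w_-}=\lambda .
\]
Bauer and Golinelli \cite{BG} studied the critical region numerically. Budzinski, Contat and Curien \cite{BCC} obtained the first limit theorem at criticality, for a configuration model with degrees at most $3$. Budzinski and Contat \cite{BC} then treated $\mathrm G[n,\e/n]$, and $\mathrm G(n,m)$ with $m=\e n/2+O(\sqrt n)$. In these works $n^{-3/5}V$ converges to a multiple of $\vartheta_0^{-2}$, where, for a standard Brownian motion $W$ and $\mu\in\R$, we set
\[
\vartheta_\mu=\inf\{t>0: W_t=t^{-2}-\mu\}.
\]

\paragraph{The near-critical regime.}
Our goal is to describe the entire passage from the subcritical to the supercritical phase. This requires one more limit object. Consider the continuous-time Markov chain $(\Xx,\Ss)$ on pairs of nonnegative integers with even sum, which from a state $(x,s)$ with $x\geq1$ jumps
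\begin{equation}\label{eq:chain}
\text{to $(x-2,s)$ at rate $x-1$,}\qquad\text{to each of $(x\pm1,s-1)$ at rate $3s/2$,}
\end{equation}
and which stops at the first time $\zeta$ when $\Xx=0$. For $\nu>0$, this chain can be started at time $-\infty$ with $\Xx_u\sim\nu\e^{-2u}$ and $\Ss_u\sim\e^{-3u}$ (Proposition~\ref{prop:entrance}). We denote the resulting pair $(\zeta,\Ss_\zeta)$ by $(\zeta_\nu,\Xi_\nu)$. The variable $\Xi_\nu$ takes every even value $0,2,4,\dots$ with positive probability. Finally, $\Nn$ is a standard Gaussian variable, and ``whp'' means with probability tending to $1$.

\begin{theorem}\label{thm:main}
Let $\eps=\eps_n\to0$, and write $\lambda=\e(1+\eps)$ and $\nb=n/\e$. Consider the Karp--Sipser core of $\mathrm G[n,\lambda/n]$, or of $\mathrm G(n,m)$ with $m=\lambda n/2+O(\sqrt n)$.
\begin{enumerate}[(i)]
\item \emph{Cycles.} If $\eps n^{1/3}\to-\infty$, then whp $S=0$, and $|\eps|V\cvd\Nn^2$.
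\item \emph{Lower window.} If $\eps\,(9\nb/2)^{1/3}\to-\nu$ with $\nu\in(0,\infty)$, then whp $S=D_3$, and
\[ (|\eps|V,\ S)\cvd(\nu\e^{-2\zeta_\nu},\ \Xi_\nu). \]
\item \emph{Between the windows.} If $\eps n^{1/3}\to0$ and $\eps n^{2/5}\to-\infty$, then
\[ (\nb\eps^4V,\ \nb^2\eps^6S)\cvd\big(2\Nn^4,\ \tfrac43\Nn^6\big). \]
\item \emph{Main window.} If $\eps\,(6\nb^2)^{1/5}\to\mu\in\R$, then $D_2/V$ and $D_3/S$ tend to $1$ in probability, whp $D_j=0$ for all $j\geq6$, and
\[ \Big(\frac{V}{\nb^{3/5}},\ \frac{S}{\nb^{2/5}},\ \frac{D_4}{\nb^{1/5}},\ D_5\Big)\cvd
\Big(2^{9/5}3^{4/5}\vartheta_\mu^{-2},\ 2^{16/5}3^{1/5}\vartheta_\mu^{-3},\ 2^{13/5}3^{3/5}\vartheta_\mu^{-4},\ \mathrm{Poi}\big(\tfrac{48}5\vartheta_\mu^{-5}\big)\Big). \]
\item \emph{Above the main window.} If $\eps n^{2/5}\to+\infty$, then $v_\lambda n\sim12\eps\nb$ and
\[ \Big(\frac{V-v_\lambda n}{\eps^{-1/4}\sqrt{\nb}},\ \frac{S}{\eps^{3/2}\nb}\Big)\cvd\Big((24\sqrt6)^{1/2}\Nn,\ 8\sqrt6\Big). \]
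\end{enumerate}
Given its vertex set and its number of edges, the core is a uniform simple graph with minimal degree at least $2$.
\end{theorem}

Every sequence $\eps_n\to0$ has a subsequence in one of these five regimes. The main theorem of \cite{BC} is the case $\eps=O(n^{-1/2})$ of (iv). Items (i)--(iii) show that the subcritical description fails well before the main window is reached: the core is whp a union of cycles if and only if $\eps n^{1/3}\to-\infty$.

\paragraph{Universality.}
We deduce Theorem~\ref{thm:main} from a result on graphs with given degrees. For each $n$, consider a degree sequence with $d_j=d_j(n)$ vertices of degree $j\geq1$. We assume that $\ell=\sum_jjd_j$ is even and that
\begin{equation}\label{eq:hyp}
\ell\to\infty,\qquad \sum_jj^9d_j=O(\ell),\qquad \frac{jd_j}{\ell}\to\pi_j\quad\text{for all }j\geq1 .
\end{equation}
For $y\in[0,1]$, set
\[
g_n(y)=\sum_j\frac{jd_j}{\ell}y^{j-1},\qquad g(y)=\sum_j\pi_jy^{j-1},\qquad h_n=1-g_n,\qquad h=1-g .
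\]
The nonincreasing maps $h_n$ and $h$ have unique fixed points $y_n$ and $y_*$. We call the law $\pi$ \emph{critical} if $g'(y_*)=1$ and $h\circ h$ has no fixed point other than $y_*$. In that case (see Section~\ref{sec:orders}) there are an integer $b\geq1$, the \emph{order} of $\pi$, and a constant $\kappa>0$ such that
\begin{equation}\label{eq:order}
y-h(h(y))\sim\kappa\,\big(2(y-y_*)\big)^{2b+1}\qquad\text{as }y\to y_* .
\end{equation}
The order is $1$ if and only if $3g''(y_*)^2>2g'''(y_*)$, and then $\kappa=(3g''(y_*)^2-2g'''(y_*))/48$. We also set
\[
\gamma=g''(y_*)/6>0,\qquad \delta=g_n'(y_n)-1 .
\]
The parameter $\delta$ tends to $0$ and measures the distance to criticality. For $\rho>0$, we write
\[
\mathbf C(\rho)=\Big(\frac{2V}{\ell\rho^2},\ \frac{S}{\gamma\ell\rho^3}\Big).
\]

\begin{theorem}\label{thm:univ}
Assume \eqref{eq:hyp}, with $\pi$ critical of order $1$. The core of a uniform simple graph with the given degrees satisfies the following.
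\begin{enumerate}[(i)]
\item If $\delta\ell^{1/3}\to-\infty$, then whp $S=0$, and $2|\delta|V\cvd\Nn^2$.
\item If $\gamma^{-2/3}\delta\ell^{1/3}\to-\nu$ with $\nu\in(0,\infty)$, then whp $S=D_3$, and $(2|\delta|V,S)\cvd(\nu\e^{-2\zeta_\nu},\Xi_\nu)$.
\item If $\delta\ell^{1/3}\to0$ and $\delta\ell^{2/5}\to-\infty$, then $\mathbf C(\rho)\cvd(\Nn^4,\Nn^6)$ with $\rho=3\gamma/(\ell\delta^2)$.
\item If $\rho=(3\gamma/(\kappa^2\ell))^{1/5}$ and $\delta/(\kappa\rho^2)\to\mu\in\R$, then $\mathbf C(\rho)\cvd(\vartheta_\mu^{-2},\vartheta_\mu^{-3})$.
\item If $\delta\ell^{2/5}\to+\infty$, then for $n$ large $h_n$ has a unique orbit $\{q<p\}$ of period $2$, and $\rho:=p-q\sim\sqrt{\delta/\kappa}$. We have $\mathbf C(\rho)\to(1,1)$ in probability and
\[
\Big(\frac{3\gamma\ell}{4\kappa^2\rho}\Big)^{-1/2}\Big(V-\ell\int_q^p\big(g_n(y)-g_n(q)\big)\dd y\Big)\cvd\Nn .
\]
\end{enumerate}
\end{theorem}

It was predicted in \cite{BCC} that the critical behaviour found there extends to configuration models with bounded degrees. Theorem~\ref{thm:univ} confirms this for order $1$. The next result shows that this restriction is necessary.

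\begin{theorem}\label{thm:multi}
Assume \eqref{eq:hyp}, with $\pi$ critical of order $b\geq1$ and $\|g_n-g\|_{C^1}=O(\ell^{-1/2})$. Let $\rho=(3\gamma/(\kappa^2\ell))^{1/(4b+1)}$. Then the core of a uniform simple graph with the given degrees satisfies
\[
\mathbf C(\rho)\cvd(\vartheta^{-2},\vartheta^{-3}),\qquad\text{where }\vartheta=\inf\{t>0:W_t=t^{-2b}\}.
\]
In particular $V$ is of order $\ell^{(4b-1)/(4b+1)}$. For every $b\geq1$, there is a critical law of order $b$ supported on $\{1,\dots,2b+1\}$.
\end{theorem}

\paragraph{Ideas of the proof and structure of the paper.}
We reveal a configuration model one edge at a time while running the algorithm (Section~\ref{sec:chain}). At each time, the remaining degrees define a map analogous to $h_n$. We conjugate it by an affine change of variable, so that it becomes a map $f_k$ on an interval $I_k$ of deterministic length. The key observation is that $f_k$ and its derivatives are martingales up to small errors. In the fluid limit, the algorithm thus simply restricts $h_n$ to smaller and smaller intervals, and it stops when the two endpoints form an orbit of period $2$ (Section~\ref{sec:fluid}). No differential equation has to be solved.

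In Section~\ref{sec:fluct}, we show that a single martingale carries the fluctuations. When $I_k$ has small length $r$, about $\ell r^2$ half-edges remain, and for $b=1$ the proportion of those that belong to leaves is roughly
\[
-\delta+\kappa r^2+\sqrt{3\gamma/\ell}\;W_{1/r}.
\]
The first zero of this expression, as $r$ decreases, gives regimes (iii)--(v). About $\gamma\ell r^3$ vertices of degree $3$ remain, so the Brownian approximation stops being valid when $r$ is of order $\ell^{-1/3}$. This is the origin of the lower window. The five regimes are treated in Section~\ref{sec:end}, and we return to simple graphs in Section~\ref{sec:back}.

\paragraph{Comparison with previous works.}
The Brownian description of the end of the algorithm is due to \cite{BCC,BC}, and the width of the main window was anticipated by the near-critical heuristics of \cite{BCC}. Those papers control a three-dimensional chain, scale by scale, around an explicit critical trajectory. We do not use their estimates on that chain. We do borrow from \cite{BC} the strategy for conditioning on simplicity, as well as one lemma, which turns $(V,S)$ into $(D_4,D_5)$ in Theorem~\ref{thm:main}(iv).

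The role of the fixed points of $h\circ h$ goes back to \cite{KS}. It also appears in the study of games on trees \cite{HM}, and in the law of large numbers of Chatterjee, Lee and Zhu \cite{CLZ} for configuration models with bounded degrees, whose stability assumption excludes critical laws. Removing half-edges one at a time and measuring time by their survival probability is inspired by the work of Janson and Luczak on the $k$-core \cite{JL}.

We have not tried to optimise the ninth moment in \eqref{eq:hyp}. We do not treat discontinuous transitions, where $h\circ h$ acquires fixed points away from $y_*$.

\tableofcontents

\section{A function-valued Markov chain}\label{sec:chain}

\subsection{Definitions}

Until Section~\ref{sec:back}, we assume \eqref{eq:hyp} with $\pi$ critical, and we work with the configuration model $\CM$, the multigraph obtained by pairing the $\ell$ half-edges uniformly at random. Note that $g_n\to g$ in $C^4[0,1]$ and that the maximal degree is $O(\ell^{1/9})$. The constants $c,C>0$ may depend on the sequence of degree sequences, and $n$ is always large enough. We write $\Delta Z_k=Z_{k+1}-Z_k$. An estimate $Z_k=\OP(a_k)$, resp.\ $Z_k=\oP(a_k)$, holds \emph{uniformly} on a range of $k$ if $\max_k|Z_k|/a_k$ is tight, resp.\ tends to $0$ in probability.

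\paragraph{The exploration.}
Initially all vertices are alive and all half-edges are unpaired. The degree of a live vertex is its current number of unpaired half-edges, and live vertices of degree $0$ are discarded. Unpaired half-edges of dead vertices are called \emph{loose}. After $k$ steps, let $N_j(k)$ be the number of live vertices of degree $j$, let $X_k=N_1(k)$, and let $Y_k$ be the number of loose half-edges. The next step is as follows, selections being made by a fixed rule.
\begin{itemize}
\item If $Y_k>0$, we select a loose half-edge and reveal its partner. This is a \emph{cleaning step}, and we set $\chi_k=1$.
\item If $Y_k=0<X_k$, we select the half-edge of a leaf, reveal its partner, and kill both endpoints of the new edge. This is a \emph{leaf step}, and we set $\chi_k=0$.
\end{itemize}
We write $L_k=X_k+Y_k$ and $S_k=\sum_{j\geq3}(j-2)N_j(k)$. The exploration stops at the first time $\theta$ when $L_k=0$. Let $\Ff_k$ be generated by the first $k\wedge\theta$ steps. At any stopping time, the unpaired half-edges are uniformly matched given the past.

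A leaf step and the cleaning steps that follow it make up one deletion of the Karp--Sipser algorithm. Thus, when $Y_k=0$, the live vertices induce the current graph $G_k$ of the algorithm, which is a configuration model given $\Ff_k$. In particular $G_\theta$ is the core. Note also that $Y_k=O(\ell^{1/9})$.

The number of unpaired half-edges is $H_k=\ell-2k$. We measure time by
\[
r_k=\sqrt{H_k/\ell},\qquad k(\rho)=\max\{k\geq0:r_k\geq\rho\},
\]
with $k(\rho)=0$ if $\rho>1$. The core has surplus $S=S_\theta$ and size $V=(\ell r_\theta^2-S_\theta)/2$. Since $r_k-r_{k+1}=(1+O(1/H_k))\,r_k/H_k$, for fixed $a\in\R$ and $\ell^{-3/8}\leq\rho\leq1$ we have
\begin{equation}\label{eq:sums}
\sum_{k<k(\rho)}\frac{r_k^{-a}}{H_k}\leq C\int_\rho^1r^{-a-1}\dd r ,
\end{equation}
and the sum is equivalent to the integral if $\rho\to0$.

To pass to simple graphs, we will need to know that the beginning of the exploration does not affect the limit laws. We call a sequence of events $(E_n)$ \emph{early} if $\liminf\P(E_n)>0$ and $E_n\in\Ff_{k(\eta)}$ for some fixed $\eta>0$.

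\begin{theorem}\label{thm:config}
The limit statements of Theorems~\ref{thm:univ} and~\ref{thm:multi} hold for the core of $\CM$. They still hold under $\P(\,\cdot\mid E_n)$ for any early sequence $(E_n)$.
\end{theorem}

\paragraph{Vertices of large degree.}
We set $T_k=\sum_{j\geq3}j^9N_j(k)$ and $T_k'=\sum_{j\geq4}j^9N_j(k)$.

\begin{lemma}\label{lem:large}
For every stopping time $\tau\leq\theta\wedge(\ell/2-1)$, we have $\E[T_\tau/r_\tau^3]\leq C\ell$ and $\E[T'_\tau/r_\tau^4]\leq C\ell$. Moreover $T_k=\OP(\ell r_k^3)$ and $T_k'=\OP(\ell r_k^4)$, uniformly in $k\leq\theta\wedge(\ell/2-1)$.
\end{lemma}

\begin{proof}
Let $i\in\{3,4\}$. Count the sets of between $i$ and $9$ unpaired half-edges attached to a common live vertex, and call this number $B_k$. Then $B_0=O(\ell)$ and $\sum_{j\geq i}j^9N_j(k)\leq CB_k$. No such set is ever created, and none contains the selected half-edge. At step $k$, each set is destroyed with probability at least $i/H_k$. Since $1-i/H_k\leq(1-2/H_k)^{i/2}=(r_{k+1}/r_k)^i$, the process $B_k/r_k^i$ is a nonnegative supermartingale up to time $\theta\wedge(\ell/2-1)$. Optional stopping and the maximal inequality conclude.
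\end{proof}

\paragraph{The moving frame.}
We encode the remaining degrees by the polynomial
\[
Q_k(x)=\sum_{j\geq1}jN_j(k)\,x^{j-1}-H_kx ,
\]
which satisfies $Q_k(0)=X_k$ and $Q_k(1)=-Y_k$. We define nested intervals $I_k=[q_k,p_k]$ of length $r_k$ as follows: $I_0=[0,1]$, a leaf step lowers $p_k$ and keeps $q_k$, and a cleaning step raises $q_k$ and keeps $p_k$. Note that $I_{k+1}$ is $\Ff_k$-measurable. For $y\in I_k$, we set
\begin{equation}\label{eq:deff}
x_k(y)=\frac{y-q_k}{r_k}\in[0,1],\qquad f_k(y)=p_k+q_k-y-\frac{Q_k(x_k(y))}{\ell r_k}.
\end{equation}
Then $f_0=h_n$ and $f_k(p_k)=q_k+Y_k/(\ell r_k)$. The quantities of interest can be read from $f_k$:
\begin{equation}\label{eq:read}
\frac{L_k}{H_k}=1+\int_0^1f_k'(q_k+r_kx)\dd x,\qquad
\frac{S_k}{H_k}=-r_k\int_0^1x(1-x)f_k''(q_k+r_kx)\dd x .
\end{equation}
Indeed $\int_0^1Q_k'=-L_k$, and $j(j-1)(j-2)\int_0^1x^{j-2}(1-x)\dd x=j-2$ for $j\geq3$.

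\subsection{Drift and variance estimates}

The increments of $Q_k$ are explicit:
\begin{equation}\label{eq:incr}
\Delta Q_k(x)=\begin{cases}
2x-1-jx^{j-1}&\text{in a leaf step, if the partner has degree }j,\\
2x+(j-1)x^{j-2}-jx^{j-1}&\text{in a cleaning step, if the partner has degree }j,\\
2x&\text{in a cleaning step, if the partner is loose.}
\end{cases}
\end{equation}
Here the degree of a half-edge is that of its live vertex. The partner has degree $j$ with probability $jN_j(k)/(H_k-1)$, except that $N_1(k)$ is replaced by $N_1(k)-1$ in a leaf step. Summing over $j$ gives, for both kinds of steps,
\begin{equation}\label{eq:driftQ}
\E[\Delta Q_k(x)\mid\Ff_k]=2\chi_k-1+\frac{(\chi_k-x)Q_k'(x)-Q_k(x)+1-2x}{H_k-1}.
\end{equation}

\begin{proposition}\label{prop:drift}
Let $k<\theta\wedge k(\ell^{-3/8})$, let $y\in I_{k+1}$ and $0\leq i\leq3$. Then
\[
\big|\E[\Delta f_k^{(i)}(y)\mid\Ff_k]\big|\leq\frac{C(H_k+T_k)}{\ell r_k^{i+1}H_k^2},\qquad
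\var\big(\Delta f_k^{(i)}(y)\mid\Ff_k\big)\leq\frac{C\,K_{i,k}}{\ell^2r_k^{2i+2}H_k},
\]
where $K_{0,k}=H_k+T_k$, $K_{1,k}=L_k+T_k$, $K_{2,k}=T_k$ and $K_{3,k}=T_k'$.
\end{proposition}

\begin{proof}
Write $Q,H,\chi$ for $Q_k,H_k,\chi_k$, and let $x=x_k(y)$ and $x'=x_{k+1}(y)$. Both lie in $[0,1]$ and are $\Ff_k$-measurable. By construction $r_{k+1}(x'-\chi)=r_k(x-\chi)$, so
\[
x'-x=\frac{x-\chi}{H}+O(H^{-2}).
\]
The derivatives of $Q$ of order at most $5$ are $O(H+T_k)$ on $[0,1]$. We differentiate \eqref{eq:driftQ} $i$ times, evaluate at $x'$, and expand around $x$. With an error $O((H+T_k)/H^2)$, the expectation $\E[Q_{k+1}^{(i)}(x')\mid\Ff_k]$ equals
\[
Q^{(i)}(x)+\frac{x-\chi}{H}Q^{(i+1)}(x)+\frac{(\chi-x)Q^{(i+1)}(x)-(i+1)Q^{(i)}(x)}{H}+(2\chi-1)\one_{i=0}.
\]
The terms in $Q^{(i+1)}$ cancel. With the same error, what remains is
\[
(r_{k+1}/r_k)^{i+1}Q^{(i)}(x)+(2\chi-1)\one_{i=0}.
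\]
Dividing by $\ell r_{k+1}^{i+1}$ proves the drift estimate for $i\geq1$. For $i=0$, the additional term is compensated by the motion of the interval, since
\[
\ell r_{k+1}\,\Delta(p_k+q_k)=(2\chi-1)\,\ell r_{k+1}(r_k-r_{k+1})=2\chi-1+O(1/H).
\]

Given $\Ff_k$, the only random term in $\Delta f_k^{(i)}(y)$ is $-(\Delta Q_k)^{(i)}(x')/(\ell r_{k+1}^{i+1})$. By \eqref{eq:incr}, the numerator is $O(j^{i+1})$ if the partner has degree $j$, and $O(1)$ if it is loose. It vanishes if $i=1$ and $j=2$. It also vanishes if $i\geq2$ and the partner is loose or has degree $j\leq i$. Since $2i+3\leq9$, the variance estimates follow.
\end{proof}

\section{Fluid limit of the Markov chain}\label{sec:fluid}

\subsection{The fluid limit near the extinction time}

Proposition~\ref{prop:drift} suggests that $f_k$ stays close to $h_n$. Since $Y_k$ is small, we then expect $h_n(p_k)\approx q_k$. The map $p\mapsto p-h_n(p)$ is a bijection from $[y_n,1]$ to $[0,1]$ with derivative $1+g_n'\geq1$. We denote its inverse by $\pb_n$, and we set $\qb_n(r)=\pb_n(r)-r=h_n(\pb_n(r))$. In view of \eqref{eq:read}, we define for $r\in[0,1]$
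\[
\Psi_n(r)=1-\int_0^1g_n'(\qb_n(r)+rx)\dd x,\qquad
\Sigma_n(r)=r^3\int_0^1x(1-x)\,g_n''(\qb_n(r)+rx)\dd x .
\]
Then
\begin{equation}\label{eq:cycle}
r\Psi_n(r)=\pb_n(r)-h_n(h_n(\pb_n(r))),
\end{equation}
so the zeros of $\Psi_n$ in $(0,1]$ correspond to the orbits of period $2$ of $h_n$. We define $\pb$ and $\Psi$ in the same way from $g$. As $\pb(r)-y_*\sim r/2$, criticality and \eqref{eq:order} give
\begin{equation}\label{eq:Psilim}
\Psi>0\text{ on }(0,1],\qquad\Psi(r)\sim\kappa r^{2b}\text{ as }r\to0 .
\end{equation}

\begin{lemma}\label{lem:fluid}
\begin{enumerate}[(a)]
\item Uniformly in $r\in[0,1]$, we have $cr\leq\pb_n(r)-y_n\leq(1-c)r$ and
\begin{align*}
\pb_n(r)-r/2-y_n&=O(|\delta|r+r^2),&\Psi_n(r)&=O(|\delta|+r^2),\\
\Sigma_n(r)&=\gamma r^3(1+O(r)+o(1)),&\Sigma_n'(r)&=O(r^2).
\end{align*}
\item Suppose that $b=1$. As $n\to\infty$ and $r\to0$,
\[
\Psi_n(r)=-(1+o(1))\delta+(1+o(1))\kappa r^2,\qquad\Psi_n'(r)=O(|\delta|)+(1+o(1))2\kappa r .
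\]
On $[0,1]$ we have $\Psi_n(r)\geq cr^2-2|\delta|$, and $\Psi_n(r)\geq c(|\delta|+r^2)$ if $\delta\leq0$.
\item If $g_n$ is replaced by another probability generating function $\widetilde g_n$, then $\delta$, $\pb_n$ and $\Psi_n$ change by $O(\|g_n-\widetilde g_n\|_{C^1})$, uniformly in $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\pb_n'=1/(1+g_n'(\pb_n))$, where $1+\delta\leq g_n'(\pb_n)\leq C$ because $g_n$ is convex. This gives the first claim and $\pb_n'(0)=\frac12+O(|\delta|)$. Since $g_n\to g$ in $C^4$, we have $\pb_n\to\pb$ and $\Psi_n\to\Psi$ in $C^2$. Moreover,
\[
\Psi_n(0)=-\delta,\qquad\Psi_n'(0)=-g_n''(y_n)\big(\pb_n'(0)-\tfrac12\big)=O(|\delta|).
\]
Taylor's formula now gives (a). It also gives the expansions in (b), because $\Psi''(0)=2\kappa$ when $b=1$. The lower bounds follow from these expansions on a small interval $[0,\eta]$, and from $\Psi_n\to\Psi>0$ on $[\eta,1]$. Finally, $\pb_n$ is the inverse of a function with derivative at least $1$, so it changes by at most $\|g_n-\widetilde g_n\|_\infty$. Since $g_n''$ is bounded, (c) follows.
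\end{proof}

\subsection{Critical laws of every order}\label{sec:orders}

Let $\pi$ be critical. Then $y_*\in(0,1)$, because $g(1)=1$ and $g$ is not constant. The function $y-h(h(y))$ is negative at $0$, positive at $1$, and vanishes only at $y_*$. It is analytic near $y_*$ with zero derivative there, so it vanishes to an odd order at least $3$. This proves \eqref{eq:order}. A Taylor expansion shows that its coefficient of $(y-y_*)^3$ is $g''(y_*)^2/2-g'''(y_*)/3$, whence the value of $\kappa$ for $b=1$. Also $\gamma>0$, since otherwise $g(y)=y$ and $h\circ h$ would be the identity.

We now prove the last sentence of Theorem~\ref{thm:multi}. Let $\varphi(u)=-(u+u^2+\dots+u^{2b})$. Then $\varphi(u)=\iota(u)+u^{2b+1}+O(u^{2b+2})$, where $\iota(u)=-u/(1-u)$ is an involution with $\iota'(0)=-1$. Hence
\[
u-\varphi(\varphi(u))=2u^{2b+1}+O(u^{2b+2}).
\]
Take $t>0$ small and $J=[\varphi(t),t]$. On $J$, the derivatives of $\varphi$ of orders $1,\dots,2b$ are negative, and $0$ is the only fixed point of $\varphi\circ\varphi$. Also $\varphi(\varphi(t))<t$. Let $A$ be the increasing affine bijection from $[0,1]$ to $J$, and set $h=A^{-1}\circ\varphi\circ A$. Then $h(1)=0$ and $h(0)<1$. Thus $g=1-h$ is a polynomial of degree $2b$ with positive coefficients and $g(1)=1$. The corresponding law $\pi$ is critical of order $b$.

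\section{Fluctuations around the fluid limit}\label{sec:fluct}

\subsection{A uniform approximation}

Let $R_k=f_k-h_n$, a smooth function on $I_k$. For $y\in[0,1]$, let $\tau_y$ be the first $k$ such that $k=\theta\wedge k(\ell^{-3/8})$ or $y\notin I_{k+1}$. This is a stopping time. We denote by $M$ the martingale part, started from $0$, of the process $R_k'(y_n)$ stopped at $\tau_{y_n}$.

\begin{proposition}\label{prop:approx}
Let $\rho=\rho_n\to0$ with $\rho\geq\ell^{-3/8}$, and set $\sigma=(\ell\rho)^{-1/2}$ and $\beta=(\ell\rho^2)^{-1}$. Then whp $\tau_{y_n}\geq\theta\wedge k(\rho)$, and uniformly in $k\leq\theta\wedge k(\rho)$,
\begin{align}
L_k/H_k&=\Psi_n(r_k)+M_k+\oP(\sigma)+\OP(\beta),\label{eq:L}\\
S_k/H_k&=\Sigma_n(r_k)/r_k^2+\OP(\sigma+\beta),\label{eq:S}\\
M_k&=\OP\big(\sigma+\beta+\sqrt{|\delta|\beta}\big),\label{eq:M}\\
x_k(y_n)&=\tfrac12+O(r_k)+\oP(1).\label{eq:x}
\end{align}
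\end{proposition}

We will use the following weighted form of Doob's inequality.

\begin{lemma}\label{lem:doob}
Let $(Z_k)_{0\leq k\leq K}$ be adapted and square integrable with $Z_0=0$. Let $(w_k)$ be deterministic, positive and nonincreasing. Then
\[
\E\max_kw_k|Z_k|\leq\sum_{k<K}w_k\,\E\big|\E[\Delta Z_k\mid\Ff_k]\big|+4\Big(\sum_{k<K}w_k^2\,\E\,\var(\Delta Z_k\mid\Ff_k)\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
The first sum bounds the predictable part. If $Z$ is a martingale, so is $\widetilde Z_k=\sum_{l<k}w_l\Delta Z_l$. Summation by parts gives $w_k|Z_k|\leq2\max_l|\widetilde Z_l|$, and we apply Doob's $L^2$ inequality to $\widetilde Z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
Let $\alpha=\ell^{-1/2}\log(1/\rho)$, so that $\alpha=o(\sigma)$, $\alpha=o(\rho)$ and $\beta\to0$. Let $\tau=\tau_{y_n}\wedge k(\rho)$. Unless stated otherwise, the estimates below are uniform in $k\leq\tau$. For such $k$ we have $y_n\in I_k$.

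\medskip\noindent\textsc{Control of $R$.}
We combine Proposition~\ref{prop:drift}, Lemmas~\ref{lem:large} and~\ref{lem:doob}, the bound $L_k\leq H_k$ and \eqref{eq:sums}. For $y\in[0,1]$, $\varrho\in[\rho,1]$ and integers $0\leq a\leq i\leq3$, this gives
\begin{equation}\label{eq:general}
\E\max_{k\leq\tau_y\wedge k(\varrho)}r_k^a|R_k^{(i)}(y)|\leq\frac{C}{\ell\varrho^{\,i+1-a}}+\frac{C}{\sqrt\ell}\Big(\int_\varrho^1r^{2a-c_i-1}\dd r\Big)^{1/2},
\end{equation}
where $(c_0,c_1,c_2,c_3)=(0,2,3,4)$. Take $y=y_n$ and $\varrho=\rho$. The choices $(i,a)=(0,0),(1,1),(2,2)$ and $(2,1)$ yield
\begin{equation}\label{eq:R012}
|R_k(y_n)|+r_k|R_k'(y_n)|+r_k^2|R_k''(y_n)|=\OP(\alpha),\qquad r_k|R_k''(y_n)|=\OP(\sigma+\beta).
\end{equation}
Next, let $\varrho_y=\max(\rho,|y-y_n|)$. If $k\leq\tau$ and $y\in I_k$, then $r_k\geq\varrho_y$, so $k\leq\tau_y\wedge k(\varrho_y)$. By \eqref{eq:general} with $(i,a)=(3,1)$,
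\begin{equation}\label{eq:R3}
\E\max_{k\leq\tau}r_k\int_{I_k}|R_k'''(y)|\dd y\leq C\int_0^1\Big(\frac1{\ell\varrho_y^3}+\frac1{\sqrt\ell\,\varrho_y}\Big)\dd y\leq C(\beta+\alpha).
\end{equation}
By Taylor's formula at $y_n$, we deduce that, uniformly also in $y\in I_k$,
\begin{equation}\label{eq:Rsup}
\begin{gathered}
R_k(y)=\OP(\alpha+r_k\beta),\qquad r_kR_k''(y)=\OP(\sigma+\beta),\\
R_k'(y)=R_k'(y_n)+(y-y_n)R_k''(y_n)+\OP(\alpha+\beta).
\end{gathered}
\end{equation}

\medskip\noindent\textsc{Control of $M$.}
The drift estimate for $i=1$, Lemma~\ref{lem:large} and \eqref{eq:sums} give
\begin{equation}\label{eq:RM}
\E\max_{k\leq\tau}|R_k'(y_n)-M_k|\leq C\beta .
\end{equation}
For the variance, we need a better bound on $L_k$. We have $R_k'(y_n)=\delta-Q_k'(x_k(y_n))/H_k$ and
\[
Q_k'(x)=-L_k+\sum_{j\geq3}jN_j(k)\big((j-1)x^{j-2}-1\big).
\]
Hence $L_k\leq H_k(|\delta|+|R_k'(y_n)|)+T_k$. Let $v=\E\max_{k\leq\tau}|R_k'(y_n)|$, which is finite. By Proposition~\ref{prop:drift} and Doob's inequality,
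\[
\E\max_{k\leq\tau}M_k^2\leq C\sum_{k<k(\rho)}\frac{|\delta|+v+r_k}{H_k^2}\leq C\big((|\delta|+v)\beta+\sigma^2\big).
\]
Together with \eqref{eq:RM}, this gives $v\leq C(\beta+\sigma+\sqrt{|\delta|\beta}+\sqrt{v\beta})$. Therefore $v\leq C(\beta+\sigma+\sqrt{|\delta|\beta})$, and \eqref{eq:M} follows for $k\leq\tau$.

\medskip\noindent\textsc{Position of the interval.}
The identity $f_k(p_k)=q_k+Y_k/(\ell r_k)$ can be rewritten as
\[
p_k-h_n(p_k)=r_k+R_k(p_k)-\frac{Y_k}{\ell r_k}.
\]
The last term is $O(\ell^{1/9-1+3/8})=o(\alpha)$. Since $p\mapsto p-h_n(p)$ has derivative at least $1$, we obtain
\begin{equation}\label{eq:pos}
p_k-\pb_n(r_k)=q_k-\qb_n(r_k)=\OP(\alpha+r_k\beta)=\oP(r_k).
\end{equation}
By Lemma~\ref{lem:fluid}(a), whp $y_n$ is at distance at least $cr_k/2$ from both ends of $I_k$ for all $k\leq\tau$. On the other hand, one step moves an endpoint by $O(\beta r_k)$. So whp $\tau=\theta\wedge k(\rho)$, which is the first claim. The same lemma shows that the midpoint $z_k$ of $I_k$ satisfies
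\begin{equation}\label{eq:mid}
z_k-y_n=O(r_k^2)+\oP(r_k),
\end{equation}
which proves \eqref{eq:x}.

\medskip\noindent\textsc{Leaves and surplus.}
We insert $f_k=1-g_n+R_k$ in \eqref{eq:read}. By \eqref{eq:pos}, the contributions of $1-g_n$ are $\Psi_n(r_k)$ and $\Sigma_n(r_k)/r_k^2$, up to $\OP(\alpha+\beta)$. The bound on $R_k''$ in \eqref{eq:Rsup} then gives \eqref{eq:S}. The contribution of $R_k$ to $L_k/H_k$ is
\[
R_k'(y_n)+(z_k-y_n)R_k''(y_n)+\OP(\alpha+\beta).
\]
By \eqref{eq:mid} and \eqref{eq:R012}, the middle term is $\OP(\alpha)+\oP(\sigma+\beta)$. We conclude using \eqref{eq:RM} and $\alpha=o(\sigma)$.
\end{proof}

\subsection{Convergence to Brownian motion}

\begin{proposition}\label{prop:BM}
Let $\rho\to0$ with $\ell\rho^3\to\infty$ and $\delta=o(\rho)$, and set $\varsigma=\sqrt{3\gamma/(\ell\rho)}$. On an enlarged probability space, there are processes $(W^n_u)_{u\geq0}$ that converge in law to $W$, locally uniformly, and such that the following holds. For each fixed $U>0$, uniformly in $k\leq\theta\wedge k(\rho/U)$,
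\begin{equation}\label{eq:BM}
\frac{L_k}{H_k}=\Psi_n(r_k)+\varsigma\big(W^n_{\rho/r_k}+\oP(1)\big),\qquad S_k=\gamma\ell r_k^3\big(1+O(r_k)+\oP(1)\big).
\end{equation}
The same is true under $\P(\,\cdot\mid E_n)$ for any early sequence $(E_n)$.
\end{proposition}

\begin{proof}
We extend $M$ after time $\tau_{y_n}$ by independent symmetric increments $\pm\sqrt{3\gamma r_k}/H_k$, and we set $W^n_u=M_{k(\rho/u)}/\varsigma$. We apply Proposition~\ref{prop:approx} with $\rho/U$ in place of $\rho$. Our assumptions give $\beta=o(\sigma)$ and $\sigma=o(\rho)$, so \eqref{eq:BM} follows from \eqref{eq:L}, \eqref{eq:S} and Lemma~\ref{lem:fluid}(a).

It remains to prove the convergence. Let $k<\tau_{y_n}\wedge k(\rho/U)$, and write $\omega_k$ for any quantity that is uniformly $\OP(r_k)+\oP(1)$. By Proposition~\ref{prop:approx} and Lemmas~\ref{lem:large} and~\ref{lem:fluid}(a),
\[
\frac{L_k}{H_k}=r_k\omega_k,\qquad\frac{T_k'}{H_k}=\OP(r_k^2),\qquad\frac{N_3(k)}{H_k}=\gamma r_k(1+\omega_k),\qquad x:=x_{k+1}(y_n)=\frac12+\omega_k .
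\]
We have $\Delta M_k=-(\xi_k-\E[\xi_k\mid\Ff_k])/H_{k+1}$, where $\xi_k=(\Delta Q_k)'(x)$. By \eqref{eq:incr}, the variable $\xi_k$ equals $0$ if the partner has degree $2$, and $2$ if it is loose or has degree $1$. If the partner has degree $3$, then $\xi_k$ is $2-6x$ or $4-6x$, so $\xi_k^2=1+\omega_k$. For larger degrees $j$, it is $O(j^2)$. Thus $\E[\xi_k\mid\Ff_k]=\OP(r_k)$ and
\[
\var(\Delta M_k\mid\Ff_k)=\frac{3\gamma r_k}{H_k^2}(1+\omega_k).
\]
This also holds after time $\tau_{y_n}$, by construction. By \eqref{eq:sums}, for fixed $u>0$,
\[
\sum_{k<k(\rho/u)}\frac{3\gamma r_k}{H_k^2}\sim u\varsigma^2,\qquad\sum_{k<k(\rho/u)}\frac{r_k^2}{H_k^2}=O\Big(\frac{\log(1/\rho)}{\ell}\Big)=o(\varsigma^2).
\]
So the sum of the conditional variances of $W^n$ up to time $u$ tends to $u$ in probability. Partners of degree at least $4$ contribute $\OP(\sum_kr_k^2/H_k^2)=\oP(\varsigma^2)$ to the conditional second moments of the $\Delta M_k$. All the other increments of $M$ have a predictable bound that is $\OP(\beta)=\oP(\varsigma)$. Hence the conditional Lindeberg condition holds. By the functional central limit theorem for martingales \cite[Theorem 3.2]{Hel}, these two properties imply that $W^n$ converges to $W$.

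Finally, let $E_n\in\Ff_{k(\eta)}$ be early. All the estimates in probability remain true given $E_n$, and the transitions after time $k(\eta)$ are unchanged. So the argument applies to $M_k-M_{k\wedge k(\eta)}$ under $\P(\,\cdot\mid E_n)$. The variance estimate gives $\max_{k\leq k(\eta)}|M_k|=\OP(\ell^{-1/2})=\oP(\varsigma)$, so the removed part is negligible.
\end{proof}

\section{Reaching the end of the algorithm}\label{sec:end}

In this section we prove Theorem~\ref{thm:config}. The items refer to Theorem~\ref{thm:univ}.

\subsection{The Brownian regimes}

Here we only use Proposition~\ref{prop:BM} and estimates in probability. The arguments are therefore also valid conditionally on early events.

\begin{proof}[Proof of (iii), (iv) and of the convergence in Theorem~\ref{thm:multi}]
In each case, the value of $\rho$ given in the statement satisfies the assumptions of Proposition~\ref{prop:BM}. In the three cases respectively, we have
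\[
\varsigma=|\delta|,\qquad\varsigma=\kappa\rho^2,\qquad\varsigma=\kappa\rho^{2b},
\]
and $\Psi_n(\rho/u)/\varsigma$ converges locally uniformly on $(0,\infty)$ to
\[
\psi(u)=1,\qquad\psi(u)=u^{-2}-\mu,\qquad\psi(u)=u^{-2b}.
\]
Moreover, there are $c,u_0>0$ such that $\Psi_n\geq c\varsigma$ on $[\rho/u_0,1]$. In the first two cases, these facts follow from Lemma~\ref{lem:fluid}(b). In the third, Lemma~\ref{lem:fluid}(c) gives $\delta=O(\ell^{-1/2})$ and $\Psi_n=\Psi+O(\ell^{-1/2})=\Psi+o(\varsigma)$, and we use \eqref{eq:Psilim}.

By Skorokhod's representation theorem, we may assume that $W^n\to W$ almost surely. Let $t_\psi$ be the first zero of $\psi+W$, which is positive and finite. The lower bound on $\Psi_n$ and \eqref{eq:BM} show that the exploration is unlikely to stop while $\rho/r_k$ is very small. On compact subsets of $(0,\infty)$, up to time $\theta$, the quantity $L_k/(\varsigma H_k)$ is uniformly close to $\psi+W$ at the point $\rho/r_k$. It is positive before $\theta$ and vanishes at $\theta$. Since $\psi$ is smooth, $\psi+W$ takes negative values immediately after $t_\psi$, by the strong Markov property and the law of the iterated logarithm. Hence $\rho/r_\theta\to t_\psi$ in probability.

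By \eqref{eq:BM}, we have $S=\gamma\ell r_\theta^3(1+\oP(1))$, and so $2V=\ell r_\theta^2(1+\oP(1))$. Therefore $\mathbf C(\rho)\cvd(t_\psi^{-2},t_\psi^{-3})$. By symmetry of $W$, the time $t_\psi$ has the law of the hitting time of the curve $\psi$. For $\psi=1$, this is the law of $\Nn^{-2}$.
\end{proof}

\begin{proof}[Proof of (v)]
We have $\Psi_n(0)<0$, and $\Psi_n\to\Psi>0$ on $(0,1]$. By Lemma~\ref{lem:fluid}(b), every zero of $\Psi_n$ is equivalent to $\sqrt{\delta/\kappa}$, and $\Psi_n'(r)\sim2\kappa r>0$ for $r\sim\sqrt{\delta/\kappa}$. So $\Psi_n$ has a unique zero $\rho$. By \eqref{eq:cycle}, it gives the unique orbit $\{q<p\}$ of period $2$.

Here $\varsigma=o(\rho^2)$. We apply Proposition~\ref{prop:BM} with $U=2$. Since $\Psi_n(\rho/2)\sim-3\delta/4$ and $L_k\geq0$, whp $\theta<k(\rho/2)$. Then
\[
\Psi_n(r_\theta)=-\varsigma\big(W^n_{\rho/r_\theta}+\oP(1)\big)=\oP(\delta),
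\]
so $r_\theta/\rho\to1$ and $\mathbf C(\rho)\to(1,1)$ in probability. The estimate on $\Psi_n'$ now gives
\[
\kappa(r_\theta^2-\rho^2)=-\varsigma\big(W^n_1+\oP(1)\big).
\]
By \eqref{eq:S} and $\Sigma_n'(r)=O(r^2)$, we have $S=\ell\Sigma_n(\rho)+\oP(\ell\varsigma)$. Therefore
\[
V=\frac\ell2\big(\rho^2-\Sigma_n(\rho)\big)-\frac{\ell\varsigma}{2\kappa}\big(W_1^n+\oP(1)\big).
\]
Two integrations by parts give $\Sigma_n(\rho)=\rho(g_n(p)+g_n(q))-2\int_q^pg_n$. Since $g_n(p)-g_n(q)=\rho$, the first term of $V$ is the announced centring.
\end{proof}

\subsection{The lower window}

We first construct the limit. Every jump in \eqref{eq:chain} lowers $x+2s$, and every state with $x\geq1$ has a positive jump rate because $x+s$ is even. So the chain stops after finitely many jumps.

\begin{proposition}\label{prop:entrance}
Let $\nu>0$. Start the chain \eqref{eq:chain} at time $u_i$ from $(x_i,s_i)$, where $u_i\to-\infty$, $x_i\sim\nu\e^{-2u_i}$ and $s_i\sim\e^{-3u_i}$. Then $(\zeta,\Ss_\zeta)$ converges in total variation as $i\to\infty$, and the law of the limit $(\zeta_\nu,\Xi_\nu)$ depends only on $\nu$. Moreover $\P(\Xi_\nu=2j)>0$ for all $j\geq0$.
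\end{proposition}

\begin{proof}
We let $\Ss$ keep decreasing by one at rate $3\Ss$ after time $\zeta$. Then $\Ss_u$ is binomial with parameters $s_i$ and $\e^{-3(u-u_i)}$. For fixed $u$, it converges in total variation to a Poisson variable of mean $\e^{-3u}$.

The process $Z_u=\e^{2(u\wedge\zeta)}(\Xx_{u\wedge\zeta}-1)$ is a martingale. It starts from $\nu+o(1)$ and has bracket
\[
\int_{u_i}^{u\wedge\zeta}\e^{4w}\big(4(\Xx_w-1)+3\Ss_w\big)\dd w .
\]
For $w\leq0$ we have $Z_w\geq-1$, so $\E[Z_w\one_{w<\zeta}]\leq C$. Also $\E[\Ss_w]\leq C\e^{-3w}$. Since $Z_\zeta<0$, Doob's inequality gives, for $u\leq0$ and $i$ large,
\begin{equation}\label{eq:Z}
\E\sup_{w\leq u}(Z_w-Z_{u_i})^2\leq C\e^u,\qquad\P(\zeta\leq u)\leq C\e^u .
\end{equation}

Fix $A>0$, and consider two copies $(\Xx,\Ss)$ and $(\Xx',\Ss')$ with indices $i,i'\to\infty$. We couple them up to time $-6A$ so that $\Ss_{-6A}=\Ss'_{-6A}$ with probability $1-o(1)$. On this event, and as long as neither has stopped, we continue as follows. The jumps that lower $\Ss$ are simultaneous and have the same sign. The jumps of size $-2$ are simultaneous at rate $\min(\Xx,\Xx')-1$, and the larger of $\Xx,\Xx'$ jumps alone at rate $|\Xx-\Xx'|$.

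The difference $\Xx-\Xx'$ is even, so its absolute value decreases by $2$ at rate $|\Xx-\Xx'|$. Thus $\e^{2u}|\Xx_u-\Xx'_u|\one_{u<\zeta\wedge\zeta'}$ is a supermartingale on that event. By \eqref{eq:Z}, its expectation at time $-6A$ is at most $C\e^{-3A}+o(1)$. Hence, with probability at least $1-C\e^{-A}-o(1)$, both copies are still running and are in the same state at time $-A$. From then on we keep them equal. As $A$ is arbitrary, the laws of $(\zeta,\Ss_\zeta)$ form a Cauchy sequence in total variation. Interlacing two sequences of initial conditions shows that the limit depends only on $\nu$.

For the last claim, take $A$ large. With probability at least $1/2$ for large $i$, at time $-A$ we have $1\leq\Xx\leq2\nu\e^{2A}$ and $2j\leq\Ss\leq2\e^{3A}$. From each of these finitely many states, the chain can reach $(0,2j)$: it jumps upwards until $\Ss=2j$, and then makes only jumps of size $-2$.
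\end{proof}

\begin{proof}[Proof of (ii)]
Let $\rho_0=(\gamma\ell)^{-1/3}$ and $k_A=k(\rho_0\e^A)$. Let $\phi$ be bounded and continuous, and set $F=\phi(r_\theta/\rho_0,S_\theta)$. We denote by $\Phi_A(x,s)$ the expectation of $\phi(\e^{-\zeta},\Ss_\zeta)$ for the chain \eqref{eq:chain} started from $(x,s)$ at time $-A$. We first show that for fixed $A$,
\begin{equation}\label{eq:fixedA}
\one_{\theta>k_A}\big(\E[F\mid\Ff_{k_A}]-\Phi_A(L_{k_A},S_{k_A})\big)\to0\quad\text{in probability.}
\end{equation}
On $\{\theta>k_A\}$, Proposition~\ref{prop:approx} shows that $(L_{k_A},S_{k_A})$ is tight. Lemma~\ref{lem:large} shows that whp no live vertex has degree $4$ or more, so that $S_k=N_3(k)$ from then on. Note that $L_k+S_k$ is even. There are three possibilities at each subsequent step.
\begin{itemize}
\item With probability $(L_k-1)/(H_k-1)$, the partner is loose or has degree $1$. Then $(L,S)$ changes by $(-2,0)$.
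\item With probability $3S_k/(H_k-1)$, the partner has degree $3$. Then $(L,S)$ changes by $(1,-1)$ in a leaf step, and by $(-1,-1)$ in a cleaning step.
\item Otherwise the partner has degree $2$, and $(L,S)$ does not change.
\end{itemize}
As long as $(L,S)$ does not change, leaf steps and cleaning steps alternate, except during at most $L$ initial steps. Each step increases $u=\log(\rho_0/r_k)$ by $(1+o(1))/H_k$, and $H_k\to\infty$ as long as $u$ is bounded. In the time scale $u$, the waiting time for the next change thus converges to an exponential variable of rate $L-1+3S$. The probabilities of two consecutive values of the discrete waiting time have ratio $1+o(1)$. So its parity is asymptotically uniform, and independent of the rescaled waiting time and of the degree of the partner. The limiting jump rates are therefore those of \eqref{eq:chain}. There are at most $L_{k_A}+2S_{k_A}$ changes before time $\theta$, so \eqref{eq:fixedA} follows by induction.

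By a diagonal argument, \eqref{eq:fixedA} also holds for some $A=A_n\to\infty$ with $A_n\leq\log\log\ell$. We apply Proposition~\ref{prop:approx} with $\rho=\rho_0\e^{A}$. Now $\sigma$, $\beta$ and $\rho^2$ are all $o(|\delta|)$. By Lemma~\ref{lem:fluid}, whp $\theta>k_A$, and
\[
L_{k_A}=\nu\e^{2A}(1+\oP(1)),\qquad S_{k_A}=\e^{3A}(1+\oP(1)).
\]
By Proposition~\ref{prop:entrance}, $\E[F\mid\Ff_{k_A}]$ converges in probability to the constant $\E[\phi(\e^{-\zeta_\nu},\Xi_\nu)]$. Hence $(r_\theta/\rho_0,S)\cvd(\e^{-\zeta_\nu},\Xi_\nu)$, also conditionally on early events. We conclude using $2V=\ell r_\theta^2-S$ and $|\delta|\ell\rho_0^2\to\nu$.
\end{proof}

\subsection{The core as a union of cycles}

\begin{proof}[Proof of (i)]
Since $|\delta|\ell^{1/3}\to\infty$, we can choose $\rho\geq\ell^{-3/8}$ with $\ell\rho^3\to0$ and $|\delta|\ell\rho^2\to\infty$. Then $\sigma$, $\beta$ and $\rho^2$ are $o(|\delta|)$. By Proposition~\ref{prop:approx} and Lemma~\ref{lem:fluid}(b), whp $\theta>k:=k(\rho)$, and $L_k=|\delta|H_k(1+\oP(1))$. In particular $L_k\to\infty$ in probability. By Lemma~\ref{lem:large}, whp $T_k=0$.

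If we view the loose half-edges as leaves, what remains at time $k$ is a configuration model with $L_k$ leaves and $N_2(k)$ vertices of degree $2$. It consists of paths and cycles, and the core is the union of the cycles. We build this multigraph by first pairing the leaves and then adding the vertices of degree $2$ one by one. When $a$ edges are present, the new vertex either forms a loop or is inserted in one of these edges in one of two orientations. These $2a+1$ choices are equally likely. If $a'$ of the edges lie on cycles, the new vertex thus lies on a cycle with probability $(2a'+1)/(2a+1)$.

This is a P\'olya urn with initial weights $1/2$ and $L_k/2$. Given $\Ff_k$, the size $V$ is therefore binomial with parameters $N_2(k)$ and $B$, where $B$ has law $\mathrm{Beta}(1/2,L_k/2)$. As $L_k\to\infty$, the variable $L_kB$ converges in law to $\Nn^2$. Since $N_2(k)/L_k=(1+\oP(1))/(2|\delta|)\to\infty$, the conditional law of $2|\delta|V$ given $\Ff_k$ converges in probability to the law of $\Nn^2$. This proves (i), also conditionally on early events, and completes the proof of Theorem~\ref{thm:config}.
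\end{proof}

\section{Back to simple graphs and to Erd\H{o}s--R\'enyi}\label{sec:back}

A configuration model conditioned to be simple is a uniform simple graph with the same degrees. We use the following result \cite[Theorem 1.4]{Jan}: if $\ell\to\infty$, $\sum_jj^2d_j=O(\ell)$ and the maximal degree is $o(\sqrt\ell)$, then
\begin{equation}\label{eq:simple}
\P(\text{the configuration model is simple})=\e^{-\Lambda-\Lambda^2}+o(1),\qquad\Lambda=\frac1{2\ell}\sum_jj(j-1)d_j .
\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:univ} and~\ref{thm:multi}]
We adapt the argument of \cite[Section 6]{BC}. In each regime, Theorem~\ref{thm:config} shows that $H_\theta\to\infty$ and $r_\theta\to0$ in probability. By Lemma~\ref{lem:large}, we have $T_\theta=\oP(H_\theta)$. Applying \eqref{eq:simple} to the core, we get
\begin{equation}\label{eq:coresimple}
\P(G_\theta\text{ is simple}\mid\Ff_\theta)\to\e^{-3/4}\quad\text{in probability.}
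\end{equation}

Fix a small $\eta>0$, and let $k_0$ be the first time $k\geq k(2\eta)\wedge\theta$ with $Y_k=0$. Then $k_0\leq k(2\eta)+O(\ell^{1/9})\leq k(\eta)$, and whp $k_0<\theta$. Let $E_n$ be the event that the first $k_0$ revealed edges contain no loop and no multiple edge. These are exactly the edges with a dead endpoint. So $\CM$ is simple if and only if $E_n$ occurs and $G_{k_0}$ is simple. By \eqref{eq:simple}, $\P(\CM\text{ is simple})$ is bounded away from $0$, so $(E_n)$ is early.

A loop or a double edge of $G_{k_0}$ whose endpoints have degree $2$ is a connected component, and it survives in the core. Given $\Ff_{k_0}$, the expected number of the other loops and double edges is at most $C(z+z^2)$, where $z=T_{k_0}/H_{k_0}$. The conditional probability that there is one is thus at most $Cz$. By Lemma~\ref{lem:large}, the events $\{\CM\text{ is simple}\}$ and $E_n\cap\{G_\theta\text{ is simple}\}$ differ by an event of probability at most $C\eta+o(1)$.

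Let $F$ be a bounded continuous function of the rescaled quantities under study, and let $F_\infty$ be its expectation under the limit law. By \eqref{eq:coresimple} and Theorem~\ref{thm:config},
\begin{align*}
\E[(F-F_\infty)\one_{\CM\text{ simple}}]&=\e^{-3/4}\,\E[(F-F_\infty)\one_{E_n}]+O(\eta)+o(1)\\
&=O(\eta)+o(1).
\end{align*}
We divide by $\P(\CM\text{ is simple})$ and let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textsc{The degree sequence.}
Let $\widetilde g_n(y)=\e^{\lambda(y-1)}$. We claim that
\begin{equation}\label{eq:ERdeg}
\ell=\lambda n+\OP(\sqrt n),\qquad\sum_jj^9d_j=\OP(n),\qquad\|g_n-\widetilde g_n\|_{C^1}=\OP(n^{-1/2}).
\end{equation}
By conditioning on the number of edges, it suffices to treat $\mathrm G(n,m)$. Let $\mathbb G(n,m)$ be the multigraph whose $m$ edges have independent uniform endpoints. It is simple with probability bounded away from $0$, and it then has the law of $\mathrm G(n,m)$. So we may work with $\mathbb G(n,m)$, where the first two claims are immediate.

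For $i\leq2$, we have $\ell g_n^{(i)}(y)=\sum_v(\deg v)_{i+1}\,y^{\deg v-i-1}$, where $(\cdot)_{i+1}$ is a falling factorial. The degrees are binomial, so this sum has mean $\lambda n\,\widetilde g_n^{(i)}(y)+O(\sqrt n)$. By the Efron--Stein inequality its variance is $O(n)$. Both bounds are uniform in $y$. Since the $C^1$ norm of a function is controlled by the $L^1$ norms of its derivatives of orders $0,1,2$, this proves \eqref{eq:ERdeg}.

Given its degrees, the graph is a uniform simple graph, and we may ignore its isolated vertices. It is thus enough to prove the limit laws along any deterministic degree sequences that satisfy \eqref{eq:ERdeg} with $O$ in place of $\OP$. These satisfy \eqref{eq:hyp} with $g(y)=\e^{\e(y-1)}$.

\medskip\noindent\textsc{The constants.}
We have $y_*=1-1/\e$ and $g^{(i)}(y_*)=\e^{i-1}$. With $w=\e g(y)$, we find $(h\circ h)'(y)=w\e^{1-w}$, which is less than $1$ for $y\neq y_*$. So $\pi$ is critical, of order $1$, with $\gamma=\e/6$ and $\kappa=\e^2/48$. The value of $\delta$ associated with $\widetilde g_n$ is $w-1$, where $w\e^w=\lambda$. By Lemma~\ref{lem:fluid}(c),
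\[
\delta=\tfrac\eps2+O(\eps^2)+O(n^{-1/2}),\qquad\ell\sim\e^2\nb .
\]
The five regimes of Theorem~\ref{thm:main} are therefore those of Theorem~\ref{thm:univ}, with the same $\nu$ and $\mu$. In (iii), (iv) and (v), the quantity $\e\rho$ is respectively equivalent to
\[
\frac2{\nb\eps^2},\qquad\Big(\frac{1152}{\nb}\Big)^{1/5},\qquad\sqrt{24\eps}.
\]
Moreover $\ell\rho^2/2\sim\nb(\e\rho)^2/2$, $\gamma\ell\rho^3\sim\nb(\e\rho)^3/6$ and $3\gamma\ell/(4\kappa^2\rho)\sim288\nb/(\e\rho)$. This gives all the stated constants for $V$ and $S$.

It remains to identify the centring in (v). Lemma~\ref{lem:fluid} applies equally to $\widetilde g_n$, since its proof only uses convergence to $g$ in $C^4$. Let $\{\widetilde q<\widetilde p\}$ be the orbit of period $2$ of $1-\widetilde g_n$, and let $\widetilde\rho=\widetilde p-\widetilde q$. Parts (b) and (c) of the lemma give $\widetilde\rho\sim\rho$ and $\rho^2-\widetilde\rho^{\,2}=O(n^{-1/2})$. The function
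\[
r\longmapsto\int_{\qb_n(r)}^{\pb_n(r)}\big(g_n(y)-g_n(\qb_n(r))\big)\dd y
\]
has derivative $O(r)$, and it changes by $O(n^{-1/2})$ when $g_n$ is replaced by $\widetilde g_n$. Hence the centring of Theorem~\ref{thm:univ}(v) equals
\[
\lambda n\int_{\widetilde q}^{\widetilde p}\big(\widetilde g_n(y)-\widetilde g_n(\widetilde q)\big)\dd y+O(\sqrt n)=v_\lambda n+O(\sqrt n),
\]
where we used $w_-=\lambda(1-\widetilde p)$ and $w_+=\lambda(1-\widetilde q)$. The error is $o(\eps^{-1/4}\sqrt n)$, as required.

\medskip\noindent\textsc{Composition of the core.}
In any graph, replace the core by another simple graph with the same vertex set, the same number of edges and minimal degree at least $2$. The same sequence of deletions can still be performed, so the new core is the inserted graph. This bijection preserves probabilities and proves the last sentence of the theorem.

Thus, given $(V,S)=(v,s)$, the core has the law of $\mathbb G(v,v+s/2)$ conditioned to have minimal degree at least $2$ and to be simple. Without the conditioning on simplicity, \cite[Lemma 12]{BC} states the following. If $v\to\infty$ and $s\sim xv^{2/3}$ with $x>0$, then $D_2/v$, $D_3/s$ and $4vD_4/(3s^2)$ tend to $1$ in probability, $D_5$ converges in law to $\mathrm{Poi}(9x^3/20)$, and whp there is no vertex of larger degree. Given its degrees, this multigraph is a configuration model. By \eqref{eq:simple}, it is then simple with probability $\e^{-3/4}+\oP(1)$, so conditioning on simplicity does not change these limits. In regime (iv), we have
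\[
\Big(\frac{3S^2}{4V\nb^{1/5}},\ \frac{9S^3}{20V^2}\Big)\cvd\Big(2^{13/5}3^{3/5}\vartheta_\mu^{-4},\ \frac{48}5\vartheta_\mu^{-5}\Big),
\]
jointly with the convergence of $(V,S)$. This completes the proof.
\end{proof}

\end{document}
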